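\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Hypocoercivity and hypocontractivity of nonlinear monotone systems via a complex resolvent}
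\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evolution equations governed by an arbitrary maximal monotone operator on a Hilbert space are studied together with their discretization by the implicit midpoint rule. A resolvent at complex arguments is introduced for these nonlinear operators. It is shown that the equilibrium is semi-uniformly stable if and only if this resolvent stays bounded near every point of the imaginary axis, and that growth of order $\omega^\alpha$ in the frequency yields the decay rate $t^{-1/(2\alpha+1)}$. This rate is optimal for every $\alpha\ge0$. These results are nonlinear counterparts of the theorems of Batty--Duyckaerts and Borichev--Tomilov. For operators of at most linear growth, a Gearhart--Pr\"uss theorem is obtained, and hypocoercivity is proved to be equivalent to hypocontractivity of the Cayley transform, for every step size. For odd Lipschitz operators the two associated indices coincide and determine the exponent of the short-time decay.
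\end{abstract}

\section{Introduction}

We consider the decay to equilibrium in nonlinear initial value problems
\begin{equation}\label{cont}
 \dot x\in-B_cx,\qquad x(0)=x^0,\qquad t>0,
\end{equation}
where $B_c$ is a maximal monotone operator on a Hilbert space $\HH$ with $0\in B_c0$. The operator may be unbounded and multivalued. This is the nonlinear form of a \emph{semi-dissipative} system. It includes nonlinearly damped waves, convex-concave saddle point flows, and the monotone port-Hamiltonian systems of \cite{CvdS}.

The corresponding discrete-time systems are
\begin{equation}\label{disc}
 x_{k+1}=B_dx_k,\qquad x_0=x^0,\qquad k\in\N_0,
\end{equation}
where $B_d\colon\HH\to\HH$ is nonexpansive and $B_d0=0$. The implicit midpoint rule turns \eqref{cont} into \eqref{disc}, with $B_d$ the scaled Cayley transform of $-B_c$. For bounded linear operators, Arnold, Egger, Mehrmann, and Nigsch \cite{AEMN} showed that this transform maps hypocoercive systems to hypocontractive ones and preserves the index. See \cite{AAM} for matrices and \cite{AE} for $\theta$-methods.

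The linear theory rests on one principle: decay is decided by the resolvent on the imaginary axis \cite{Gea,Pru,BD,BT}. For general monotone operators no such principle seems to be known. The closest results are the following. Paunonen and Seifert \cite{PS} obtain polynomial rates for linear systems with a nonlinear damping term, from an observability estimate for the linear part and a coercivity condition on the damping. Cavalcanti, Domingos Cavalcanti, and Mu\~noz Rivera \cite{CDM} point out that a resolvent on the imaginary axis is not available for nonlinear operators. They use the real resolvent as a guide to coercive energy estimates.

Here such a resolvent $\cR(\lambda)$ is defined for every maximal monotone operator, as the first harmonic of the response to a sinusoidal force. For linear operators it equals $(\lambda I+B_c)^{-1}$. Although superposition fails, the response to single frequencies still decides stability, without any assumption of smoothness, compactness, or closeness to a linear system (Theorem~\ref{thm:main}). The nonlinearity appears only in the rates. Resolvent growth $\omega^\alpha$ gives the decay $t^{-1/(2\alpha+1)}$ in place of the linear rate $t^{-1/\alpha}$, and this cannot be improved (Theorem~\ref{thm:sharp}). The same estimate applies to the midpoint rule. It leads to the nonlinear connection of hypocoercivity and hypocontractivity, with a version for unbounded operators (Theorem~\ref{thm:cayley}), and to an analog of the spectral radius criterion for nonexpansive maps (Theorem~\ref{thm:radius}).

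Section~\ref{sec:prelim} fixes the notation and collects the linear results. The resolvent is constructed in Section~\ref{sec:res}. Section~\ref{sec:cont} contains the decay rates, their optimality, and an application to waves with one-sided damping. The Cayley transform is treated in Section~\ref{sec:cayley}. In Section~\ref{sec:index} the index theory is extended to odd Lipschitz operators, and it is shown to fail without oddness.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\HH\neq\{0\}$ be a real separable Hilbert space with complexification $\HH_\C$. For a possibly nonlinear map $\Phi$, let $\|\Phi\|\in[0,\infty]$ be the infimum of all $C\ge0$ with $\|\Phi x\|\le C\|x\|$ on the domain of $\Phi$. This quantity is submultiplicative. Powers of maps are compositions, $s_+\coloneqq\max\{s,0\}$, and $f=\Theta(g)$ means that $f=\cO(g)$ and $g=\cO(f)$.

We identify $B_c$ with its graph in $\HH\times\HH$. It is \emph{monotone} if $\ip{y-y'}{x-x'}\ge0$ for all $(x,y),(x',y')\in B_c$. Throughout, $B_c$ is maximal monotone and $(0,0)\in B_c$, so that $\ip xy\ge0$ on $B_c$. We set $|B_cx|\coloneqq\min\{\|y\|:y\in B_cx\}$ and use the following facts from \cite[Chapters II and III]{Bre}.
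\begin{enumerate}[label=(F\arabic*)]
\item A monotone operator $B$ is maximal if and only if $I+hB$ is onto for one, equivalently every, $h>0$. Then $(I+hB)^{-1}$ is nonexpansive. The sum of two maximal monotone operators is maximal monotone if one of them is defined everywhere.
\item The pointwise realization of $B_c$ in $L^2(a,b;\HH)$ is closed under strong convergence of $x$ and weak convergence of $y$.
\item For $x^0\in\dom B_c$ and Lipschitz $f$, the problem $\dot x+B_cx\ni f$, $x(0)=x^0$, has a unique locally Lipschitz solution. For $f=0$ we write $x(t)=S(t)x^0$. Then $x(t)\in\dom B_c$, and $|B_cx(t)|$ is nonincreasing and equals $\|\dot x(t)\|$ a.e. The maps $S(t)$ extend to a semigroup of nonexpansive maps on $\overline{\dom B_c}$.
\end{enumerate}

For $\tau>0$ the \emph{scaled Cayley transform} $B_d=M_\tau(-B_c)\coloneqq2(I+\frac\tau2B_c)^{-1}-I$ is the nonexpansive map with
\begin{equation}\label{cayley}
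 B_d\big(v+\tfrac\tau2y\big)=v-\tfrac\tau2y\qquad\text{for all }(v,y)\in B_c .
\end{equation}
By (F1), every nonexpansive $B_d\colon\HH\to\HH$ with $B_d0=0$ arises in this way. Along \eqref{disc}, the midpoints $v_k\coloneqq\frac12(x_k+x_{k+1})$ and the slopes $y_k\coloneqq\frac1\tau(x_k-x_{k+1})$ satisfy
\begin{equation}\label{midpoint}
 (v_k,y_k)\in B_c,\qquad \|x_k\|^2-\|x_{k+1}\|^2=2\tau\ip{v_k}{y_k}.
\end{equation}

\begin{definition}\label{def:stab}\leavevmode
\begin{enumerate}
\item $B_c$ is \emph{hypocoercive} if $\|S(t)\|\le Ce^{-\mu t}$ for some $C,\mu>0$ and all $t\ge0$. Equivalently, the \emph{relaxation time} $\trel\coloneqq\inf\{t:\|S(t)\|\le1/e\}$ is finite.
\item Let $r(t)\in[0,\infty]$ be the infimum of all $C\geq0$ with $\|S(t)x\|\le C|B_cx|$ on $\dom B_c$. System \eqref{cont} is \emph{semi-uniformly stable} if the nonincreasing function $r$ tends to $0$ as $t\to\infty$.
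\item $B_d$ is \emph{hypocontractive} if $\|B_d^k\|\le Cq^k$ for some $C>0$, $q\in(0,1)$, and all $k\in\N_0$.
\item $B_c$ is \emph{linearly bounded}, with constant $L>0$, if $\|y\|\le L\|x\|$ for all $(x,y)\in B_c$.
\end{enumerate}
\end{definition}

For bounded linear operators the next definition reduces to the one in \cite{AEMN}.

\begin{definition}\label{def:index}
Let $B_c\colon\HH\to\HH$ be single-valued and put $D(x)\coloneqq\ip{B_cx}x$. The \emph{hypocoercivity index} $m_{HC}$ is the least $m\in\N_0$ for which there is $\kappa>0$ with
\begin{equation}\label{kalman}
 \sum_{j=0}^mD(B_c^jx)\ge\kappa\|x\|^2\qquad\text{for all }x\in\HH .
\end{equation}
The \emph{hypocontractivity index} $m_{dHC}$ of $B_d$ is the least $m\in\N_0$ with $\|B_d^{m+1}\|<1$.
\end{definition}

For comparison, we collect what is known in the linear case.

\begin{theorem}\label{thm:linear}
Let $B_c$ be linear and single-valued.
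\begin{enumerate}
\item \textup{\cite{BD}} System \eqref{cont} is semi-uniformly stable if and only if $B_c$ has no spectrum on $i\R$.
\item \textup{\cite{BT}} In this case, for $\alpha>0$, one has $r(t)=\cO(t^{-1/\alpha})$ as $t\to\infty$ if and only if $\|(i\omega I+B_c)^{-1}\|=\cO(|\omega|^\alpha)$ as $|\omega|\to\infty$.
\item \textup{\cite{Gea,Pru,Wei}} $B_c$ is hypocoercive if and only if $K\coloneqq\sup_{\Re\lambda>0}\|(\lambda I+B_c)^{-1}\|<\infty$. Then $\trel\le(1+\frac\pi2)K$.
\item \textup{\cite{AAC,AAMN,AEMN}} A bounded $B_c$ is hypocoercive if and only if $m_{HC}$ exists. Then $\|S(t)\|=1-ct^{2m_{HC}+1}+o(t^{2m_{HC}+1})$ as $t\to0+$ with some $c>0$, and $M_\tau(-B_c)$ has hypocontractivity index $m_{HC}$ for every $\tau>0$.
\end{enumerate}
\end{theorem}

\section{The complex resolvent of a monotone operator}\label{sec:res}

We write $\av(g)$ for the mean of a $2\pi$-periodic function $g$. For $\HH$-valued $g$ we call $2\av(e^{-i\theta}g)\in\HH_\C$ its \emph{first harmonic}. Complex arguments are always written as $\lambda=\nu+i\omega$ with $\nu>0$.

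\begin{lemma}\label{lem:periodic}
Let $F\in\HH_\C$ and $f(\theta)\coloneqq\Re(e^{i\theta}F)$. There is exactly one $2\pi$-periodic Lipschitz function $u\colon\R\to\HH$ with
\begin{equation}\label{response}
 z\coloneqq f-\nu u-\omega u'\in B_cu\qquad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness follows by testing the difference of two such inclusions with the difference of the solutions. For $\omega=0$ take $u=(\nu I+B_c)^{-1}f$. Otherwise we may assume $\omega>0$, after reversing $\theta$. Let $\tilde u$ solve \eqref{response} on $[0,\infty)$ with $\tilde u(0)=0$. Monotonicity gives, for $h>0$,
\[
 \|\tilde u(\theta+h)-\tilde u(\theta)\|\le e^{-\nu\theta/\omega}\|\tilde u(h)\|+\nu^{-1}\sup\|f(\cdot+h)-f\| .
\]
Small $h$ shows that $\tilde u$ is globally Lipschitz. The choice $h=2\pi$ shows that $\tilde u(\cdot+2\pi n)$ converges uniformly to a periodic function $u$. The derivatives converge weakly in $L^2(0,2\pi;\HH)$, so (F2) yields \eqref{response}.
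\end{proof}

\begin{definition}\label{def:res}
The \emph{complex resolvent} $\cR(\lambda)\colon\HH_\C\to\HH_\C$ maps $F$ to the first harmonic $U$ of the solution $u$ of \eqref{response}. For $0\le\Omega\le\infty$ we set
\[
 K(\Omega)\coloneqq\sup\{\|\cR(\lambda)\|:\ \Re\lambda>0,\ |\Im\lambda|\le\Omega\}.
\]
The operator $B_c$ is \emph{nonresonant} if $K(\Omega)<\infty$ for every finite $\Omega$.
\end{definition}

Put $U_0\coloneqq\av(u)$. By \eqref{response}, the mean and the first harmonic of $z$ are
\begin{equation}\label{harmonics}
 Z_0=-\nu U_0,\qquad Z=F-\lambda U .
\end{equation}
Testing \eqref{response} with $2u$ and using Bessel's inequality, we obtain
\begin{equation}\label{power}
 2\av\ip zu+2\nu\|U_0\|^2+\nu\|U\|^2\le P\coloneqq\Re\ip FU .
\end{equation}
In particular $\|\cR(\lambda)\|\le1/\nu$. For linear $B_c$ we have $Z=B_cU$ and hence $\cR(\lambda)=(\lambda I+B_c)^{-1}$. Nonresonance then means that there is no spectrum on $i\R$.

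The next lemma takes the place of the superposition principle. It transfers a resolvent bound to weighted averages of points of $B_c$, which in general do not lie in $B_c$.

\begin{lemma}\label{lem:key}
On a probability space with expectation $\E$, let $x,y$ be square integrable $\HH$-valued functions with $(x,y)\in B_c$ a.e., and let $\zeta$ be a measurable complex function with $|\zeta|\le1$. Put
\[
 X_0\coloneqq\E x,\quad Y_0\coloneqq\E y,\quad X\coloneqq\E\zeta x,\quad Y\coloneqq\E\zeta y,\quad d\coloneqq\E\ip xy .
\]
Let $0<K<\infty$. If $\|\cR(\lambda)\|\le K$, then
\begin{equation}\label{key}
 \|X\|^2\le16Kd+\frac K\nu\Big(\|Y-\bar\lambda X\|^2+2\|Y_0-\nu X_0\|^2\Big).
\end{equation}
If $K(0)\le K$, then
\begin{equation}\label{static}
 \|X_0\|^2\le32Kd+144K^2\|Y_0\|^2\qquad\text{and}\qquad r(0)\le36K .
\end{equation}
\end{lemma}
\begin{proof}
Let $u,z$ belong to $F\coloneqq X/(4K)$. The weight $\rho\coloneqq1+\Re(e^{i\theta}\zeta)$ takes values in $[0,2]$ and has mean $1$ in $\theta$. Moreover $\E\rho x=X_0+\Re(e^{i\theta}X)$, and likewise for $y$. By monotonicity and $\ip zu\ge0$,
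\begin{align*}
 0&\le\av\E\big[\rho\,\ip{y-z}{x-u}\big]\\
 &\le d+2\av\ip zu-\ip{Y_0}{U_0}-\tfrac12\Re\ip YU-\ip{Z_0}{X_0}-\tfrac12\Re\ip ZX .
\end{align*}
We insert \eqref{harmonics} and \eqref{power} and complete the squares in $U_0$ and $U$:
\begin{align*}
 \tfrac12\Re\ip FX
 &\le d+P-2\nu\|U_0\|^2-\ip{Y_0-\nu X_0}{U_0}-\nu\|U\|^2-\tfrac12\Re\ip{Y-\bar\lambda X}U\\
 &\le d+K\|F\|^2+\frac{\|Y_0-\nu X_0\|^2}{8\nu}+\frac{\|Y-\bar\lambda X\|^2}{16\nu}.
\end{align*}
Since $\frac12\Re\ip FX-K\|F\|^2=\|X\|^2/(16K)$, this is \eqref{key}.

For $\zeta=1$ and $\lambda=\nu=1/(12K)$, estimate \eqref{key} gives $\|X_0\|^2\le16Kd+72K^2\|Y_0\|^2+\frac12\|X_0\|^2$, which is the first part of \eqref{static}. For a constant pair $(x,y)\in B_c$ it implies $\|x\|^2\le32K\|x\|\|y\|+144K^2\|y\|^2$, that is, $\|x\|\le36K\|y\|$.
\end{proof}

In the opposite direction, a large resolvent produces an ellipse that is almost a trajectory.

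\begin{lemma}\label{lem:mode}
Let $\eta>0$ and $\|\cR(\lambda)\|>3/\eta$. Then there are $\HH$-valued trigonometric polynomials $w,p$ of degree at most one, with $W\coloneqq\max\|w\|>0$, such that
\begin{equation}\label{mode1}
 \|w'\|\le W,\qquad\|p+\omega w'\|\le\eta W .
\end{equation}
Moreover, let $(a,b)$ be $(\av w,\av p)$ or any of the pairs $(w(\varphi),p(\varphi))$. Then
\begin{equation}\label{mode2}
 \ip{y-b}{x-a}\ge-6\eta W^2\qquad\text{for all }(x,y)\in B_c,
\end{equation}
and for each $h>0$ there is $(x,y)\in B_c$ with
\begin{equation}\label{mode3}
 \|x-a\|=h\|y-b\|\le\sqrt{6\eta h}\,W .
\end{equation}
\end{lemma}
\begin{proof}
Choose $F$ with $\|F\|<\eta\|U\|/3$. Let $w(\varphi)$ and $p(\varphi)$ be the means of $u$ and $z$ with the weight $1+\cos(\theta-\varphi)$. By \eqref{harmonics},
\[
 w(\varphi)=U_0+\tfrac12\Re(e^{i\varphi}U),\qquad p=\tfrac12f-\nu w-\omega w' .
\]
From $W^2\ge\av\|w\|^2\ge\|U\|^2/8$ we get $\|U\|\le3W$. Hence $\|F\|\le\eta W$ and $P\le3\eta W^2$, while $\nu\le\eta/3$ by \eqref{power}. Together with $2w'(\varphi)=w(\varphi+\frac\pi2)-w(\varphi-\frac\pi2)$ this proves \eqref{mode1}.

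Each pair in question has the form $(a,b)=(\av\rho u,\av\rho z)$ with $0\le\rho\le2$ and $\av\rho=1$. For $(x,y)\in B_c$ we have $0\le\av(\rho\ip{y-z}{x-u})=\ip{y-b}{x-a}+Q(\rho)$, where
\[
 Q(\rho)\coloneqq\tfrac12\av_\theta\av_{\sigma}\big(\rho(\theta)\rho(\sigma)\ip{z(\theta)-z(\sigma)}{u(\theta)-u(\sigma)}\big).
\]
The inner product in $Q$ is nonnegative. Thus $Q(\rho)\le4Q(1)=4\av\ip zu+4\nu\|U_0\|^2\le2P$, which gives \eqref{mode2}. For \eqref{mode3}, solve $x+hy=a+hb$ by (F1) and insert this pair into \eqref{mode2}.
\end{proof}

\begin{remark}
Recording the first harmonic of a nonlinear response is the idea behind describing functions \cite{GV}, where it serves as an approximation. Exact frequency responses are studied in \cite{PWN} for systems that are already known to be convergent. Averaging the monotonicity inequality is a classical device, formalized by the Fitzpatrick function \cite{Fit}. The two lemmas above are also motivated by the asymptotically affine behavior of nonexpansive dynamics in Hilbert space, which goes back to \cite{DS,Bai}.
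\end{remark}

\section{Continuous-time systems: decay rates from the resolvent}\label{sec:cont}

\subsection{Characterization of the long-time decay}

The central estimate has a single proof for \eqref{cont} and for the midpoint rule, so we allow $\tau\ge0$. For $\tau=0$ let $G\coloneqq\R$ with Lebesgue measure, $x^0\in\dom B_c$, $v(t)\coloneqq x(t)\coloneqq S(t)x^0$, and $y\coloneqq-\dot x$. For $\tau>0$ let $G\coloneqq\tau\Z$, where $dt$ gives each point the mass $\tau$, and let $x,v,y$ take the values $x_k,v_k,y_k$ of \eqref{midpoint} at $t=k\tau$.

\begin{proposition}\label{prop:L2}
Let $\Omega>0$ and $\max\{K(\Omega),1/\Omega\}\le K<\infty$. With $C_0\coloneqq10^4$, all $\tau\ge0$ and all positive $T\in G$ satisfy
\begin{equation}\label{L2}
 \int_{[0,T)}\|v\|^2dt\le C_0(1+\tau^2\Omega^2)\,\Omega K^2\|x^0\|^2+\frac2{\Omega^2}\int_{[0,T)}\|y\|^2dt .
\end{equation}
\end{proposition}
\begin{proof}
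Set $v=y=0$ outside $[0,T)$. Then $(v,y)\in B_c$ a.e.\ on $G$, and $\int_G\ip vy\,dt\le\frac12\|x^0\|^2$. Let $\hat v(\xi)\coloneqq\int_Ge^{-i\xi t}v\,dt$ for $\xi\in\Xi\coloneqq(-\pi/\tau,\pi/\tau)$, so that $\int_\Xi\|\hat v\|^2d\xi=2\pi\int_G\|v\|^2dt$. Put $\psi(\xi)\coloneqq\frac2\tau\tan\frac{\tau\xi}2$. For $\tau=0$ this means $\Xi=\R$ and $\psi(\xi)=\xi$. Integration or summation by parts gives
\begin{equation}\label{fourier}
 \hat y+i\psi\hat v=g\coloneqq\frac{e^{i\tau\xi/2}}{\cos(\tau\xi/2)}\big(x^0-e^{-i\xi T}x(T)\big),\qquad\|g\|^2\le4\psi'\|x^0\|^2 .
\end{equation}

We first estimate $\hat v$ on narrow bands. Let
\[
 \beta\coloneqq1+\tau^2\Omega^2,\qquad\nu\coloneqq\frac1{24K},\qquad h\coloneqq\frac\nu\beta,\qquad\Xi_\Omega\coloneqq\{\xi\in\Xi:|\psi(\xi)|\le\Omega\}.
\]
We have $\nu\le\Omega$, and $\psi'=1+\tau^2\psi^2/4\le\beta$ wherever $|\psi|\le2\Omega$. Hence for $\xi_0\in\Xi_\Omega$ the interval $[\xi_0-h,\xi_0+h]$ lies in $\Xi$, and $|\psi-\psi(\xi_0)|\le\nu$ on it. The function $\chi(\xi)\coloneqq(1-|\xi|/h)_+$ is the Fourier transform on $G$ of the Fej\'er kernel $k(t)\coloneqq(1-\cos ht)/(\pi ht^2)\ge0$. In particular $\int_Gk\,dt=1$. Define
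\[
 E(\xi_0)\coloneqq\int_\Xi\chi(\xi-\xi_0)^2\|\hat v(\xi)\|^2d\xi,\qquad E^*\coloneqq\sup_{\Xi_\Omega}E<\infty .
\]

Fix $\xi_0\in\Xi_\Omega$. For each $s\in G$ we apply \eqref{key} to the pair $(v,y)$ with the probability measure $k(s-t)\,dt$, with $\zeta(t)=e^{i\xi_0(s-t)}$, and with $\lambda=\nu+i\psi(\xi_0)$. As functions of $s$, the averages $X$ and $Y-\bar\lambda X$ have the Fourier transforms
\[
 \chi(\xi-\xi_0)\hat v\qquad\text{and}\qquad\chi(\xi-\xi_0)\Big(g-\big(\nu+i\psi(\xi)-i\psi(\xi_0)\big)\hat v\Big).
\]
By \eqref{fourier}, the squared $L^2(\Xi)$-norm of the second function is at most $16\nu\|x^0\|^2+4\nu^2E^*$. The same bound holds for $Y_0-\nu X_0$, which is the case $\xi_0=0$. Moreover $\int_Gd\,ds\le\frac12\|x^0\|^2$. Integrating \eqref{key} over $s$ therefore yields
\[
 E(\xi_0)\le(16\pi+48)K\|x^0\|^2+12K\nu E^*\le100K\|x^0\|^2+\tfrac12E^* ,
\]
and thus $E^*\le200K\|x^0\|^2$.

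The interval $\Xi_\Omega\subset[-\Omega,\Omega]$ is a union of at most $2\Omega/h+1\le49\beta\Omega K$ intervals of length at most $h$. On each of them the integral of $\|\hat v\|^2$ is at most $4E^*$. Outside $\Xi_\Omega$, \eqref{fourier} gives $\|\hat v\|^2\le2\|\hat y\|^2/\Omega^2+8\|x^0\|^2\psi'/\psi^2$. Altogether,
\[
 \int_\Xi\|\hat v\|^2d\xi\le\Big(39200\,\beta\Omega K^2+\frac{16}\Omega\Big)\|x^0\|^2+\frac2{\Omega^2}\int_\Xi\|\hat y\|^2d\xi .
\]
Since $1/\Omega\le\Omega K^2$, division by $2\pi$ proves \eqref{L2}.
\end{proof}

An iteration over dyadic frequencies turns this into a decay rate with no logarithmic loss.

\begin{theorem}\label{thm:upper}
If $\Omega>0$ and $\max\{K(\Omega),1/\Omega\}\le K<\infty$, then
\[
 r(t)\le\frac{72}\Omega\qquad\text{for all }t\ge32\,C_0\,\Omega K^2 .
\]
\end{theorem}
\begin{proof}
Let $\Omega_j\coloneqq2^{-j}\Omega$ and $T_j\coloneqq16C_0\Omega_jK^2$, and let $n$ be the largest integer with $\Omega_nK\ge1$. For $0\le j\le n$ we use \eqref{L2} with $\tau=0$, $\Omega_j$, and $T_j$. As $\|x(t)\|$ and $|B_cx(t)|$ are nonincreasing, we find
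\[
 \|S(T_j)x^0\|\le\tfrac14\|x^0\|+\frac{\sqrt2}{\Omega_j}|B_cx^0| .
\]
Replacing $x^0$ by $S(t)x^0$ gives $r(t+T_j)\le\frac14r(t)+\sqrt2/\Omega_j$. Hence $r(t)\le72/\Omega_{j+1}$ implies $r(t+T_j)\le72/\Omega_j$. By \eqref{static}, $r(0)\le36K\le72/\Omega_n$. So $r(T_{n-1}+\dots+T_0)\le72/\Omega$, and this sum is at most $2T_0$.
\end{proof}

Conversely, decay bounds the resolvent, with the same scaling as in the linear theory.

\begin{theorem}\label{thm:lower}
Let $T>0$. If $\Omega\ge1/T$ and $r(T)\le1/(4\Omega)$, then $K(\Omega)\le300T$. If $\|S(T)\|\le1/e$, then $K(\infty)\le300T$.
\end{theorem}
\begin{proof}
Suppose that $\|\cR(\lambda)\|>300T$, and apply Lemma~\ref{lem:mode} with $\eta=1/(100T)$. After a shift of $\varphi$ we may assume $\|w(\omega T)\|=W$. By \eqref{mode3} there is $(x^0,y^0)\in B_c$ with
\[
 \|x^0-w(0)\|=T\|y^0-p(0)\|\le\sqrt{0.06}\,W\le W/4 .
\]
Let $x(t)=S(t)x^0$, $y=-\dot x$, and $\delta(t)\coloneqq\|x(t)-w(\omega t)\|$. With $w,w',p$ evaluated at $\omega t$, estimates \eqref{mode1} and \eqref{mode2} give
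\[
 \tfrac12\tfrac d{dt}\delta^2=-\ip{y-p}{x-w}-\ip{p+\omega w'}{x-w}\le6\eta W^2+\eta W\delta .
\]
So $s\coloneqq\max_{[0,T]}\delta/W$ satisfies $s^2\le0.18+0.02s$, which forces $s<\frac12$. Hence $\|S(T)x^0\|>W/2$.

Since $\|x^0\|\le5W/4$, we get $\|S(T)\|>2/5>1/e$. If $|\omega|\le\Omega$ and $\Omega\ge1/T$, then $\|y^0\|\le(\Omega+\eta+\frac1{4T})W\le2\Omega W$, and so $r(T)>1/(4\Omega)$.
\end{proof}

Combining these bounds, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $B_c$ be any maximal monotone operator with $0\in B_c0$.
\begin{enumerate}
\item System \eqref{cont} is semi-uniformly stable if and only if $B_c$ is nonresonant.
\item If $K(\Omega)=\cO(\Omega^\alpha)$ as $\Omega\to\infty$ for some $\alpha\ge0$, then
\[
 r(t)=\cO\big(t^{-1/(2\alpha+1)}\big)\qquad\text{as }t\to\infty .
\]
If $r(t)=\cO(t^{-1/\alpha})$ for some $\alpha>0$, then $K(\Omega)=\cO(\Omega^\alpha)$.
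\item Let $B_c$ be linearly bounded with constant $L$. Then $B_c$ is hypocoercive if and only if it is nonresonant. With an absolute constant $C$,
\begin{equation}\label{trel}
 \tfrac1{300}K(\infty)\le\trel\le C\,L\,K(2L)^2 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) and the first inequality in \eqref{trel} follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For the second inequality let $K(2L)<\infty$. By (F1) and linear boundedness, $\dom B_c\ne\{0\}$. Hence $r(0)\ge1/L$, and \eqref{static} shows that $K(0)\ge1/(36L)$. We may thus use \eqref{L2} with $\Omega=2L$ and $K=18K(2L)$. The last term in \eqref{L2} is then at most half of the left-hand side. Since $\|x(T)\|\le\|x(t)\|\le(1+\frac\tau2L)\|v(t)\|$ for $0\le t<T$, we obtain
\begin{equation}\label{uniform}
 T\|x(T)\|^2\le C_1(1+\tau L)^4\,L\,K(2L)^2\|x^0\|^2
\end{equation}
for all $\tau\ge0$, with an absolute constant $C_1$. The case $\tau=0$ completes the proof.
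\end{proof}

\subsection{Optimality of the rates}

The upper bounds in Theorem~\ref{thm:main} are weaker than their linear analogs in Theorem~\ref{thm:linear}. This loss does occur, for a family of oscillators in which only those of largest weighted amplitude are damped.

\begin{theorem}\label{thm:sharp}
For every $\alpha\ge0$ there is a maximal monotone operator with $K(\Omega)=\cO(\Omega^\alpha)$ and $r(t)=\Theta(t^{-1/(2\alpha+1)})$. Moreover, for every $N\in\N$ there is a linearly bounded operator with $L=2N+1$, $\trel\ge N/4$, and $K(\infty)$ bounded independently of $N$.
\end{theorem}
\begin{proof}
Let $\HH=\ell^2(\N;\R^2)$, $\omega_k\coloneqq k^{1/(\alpha+1)}$, and $\gamma_k\coloneqq\omega_k^{-\alpha}\le1$. Let $J$ be the skew-adjoint operator that acts on the $k$-th component as $\omega_k$ times the rotation by $\pi/2$. By (F1),
\[
 B_c\coloneqq J+\partial\phi,\qquad\phi(x)\coloneqq\tfrac12\max_k\gamma_k|x_k|^2,
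\]
is maximal monotone. Since $\sqrt{2\phi}$ is a norm and $2\phi(x)\le\sum_k\gamma_k|x_k|^2$, every $g\in\partial\phi(x)$ satisfies $\ip gx=2\phi(x)$ and $\sum_k|g_k|^2/\gamma_k\le2\phi(x)$.

\emph{Resolvent bound.} In \eqref{response} write $z=Ju+g$, and let $V$ be the first harmonic of $g$. Bessel's inequality and \eqref{power} give
\[
 \gamma_k|U_k|^2\le P\quad\text{for all }k,\qquad\sum_k|V_k|^2/\gamma_k\le P .
\]
With $d_k\coloneqq\big|\omega_k-|\omega|\big|$, identity \eqref{harmonics} gives $d_k|U_k|\le|F_k|+|V_k|$. Put $\Omega\coloneqq\max\{1,|\omega|\}$ and $\delta\coloneqq(2\Omega)^{-\alpha}/(2\alpha+2)\le\frac12$. Below, $C$ depends only on $\alpha$.

By the mean value theorem, distinct $\omega_k\le2\Omega$ are at least $2\delta$ apart. So at most one index has $d_k<\delta$. For this index $\gamma_k\ge\delta$, and hence $|U_k|^2\le P/\delta$. All other indices satisfy $\gamma_k/d_k^2\le C/\delta$. Indeed, if $\omega_k\ge\Omega/2$, then $\gamma_k\le C\delta$; otherwise $\Omega=|\omega|>2$ and $d_k>1$. Therefore
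\[
 \|U\|\le\|F\|/\delta+C\sqrt{P/\delta}.
\]
As $P\le\|F\|\|U\|$, it follows that $\|U\|\le C\|F\|/\delta$. Thus $K(\Omega)=\cO(\Omega^\alpha)$.

\emph{Slow decay.} Let $x^0_k\coloneqq(1,0)$ for $N<k\le2N$ and $x^0_k\coloneqq0$ otherwise. Then $\|x^0\|^2=N$ and $|B_cx^0|\le3\omega_N\sqrt N$. We compare the solution $x$, for which $\dot x=-Jx-g$ with $g\in\partial\phi(x)$, with $x^*(t)\coloneqq e^{-tJ}x^0$:
\[
 \tfrac d{dt}\|x-x^*\|^2=2\ip g{x^*-x}\le2\phi(x^*)\le\gamma_N .
\]
At $t_N\coloneqq N/(4\gamma_N)=\frac14\omega_N^{2\alpha+1}$ we get $\|x(t_N)\|\ge\frac12\|x^0\|$, so $r(t_N)\ge1/(6\omega_N)$. Since $r$ is nonincreasing and $\omega_{N+1}\le2\omega_N$, this is the asserted lower bound. The upper bound is Theorem~\ref{thm:main}(ii).

For the last assertion take $\alpha=0$ and keep only the components $k\le2N$. Both estimates are unchanged.
\end{proof}

\subsection{An example: waves with one-sided damping}

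Let $\mathcal M$ be a compact connected Riemannian manifold without boundary, and let $0\le a\in C^\infty(\mathcal M)$. In the equation
\begin{equation}\label{wave}
 \partial_t^2q-\Delta q+q+a\,(\partial_tq)_+=0
\end{equation}
friction acts only where the velocity is positive. The damping vanishes on a whole cone, so the coercivity condition of \cite{PS} fails. On $\HH=H^1(\mathcal M)\times L^2(\mathcal M)$, equation \eqref{wave} has the form \eqref{cont} with
\[
 B_cx=Jx+\Gamma^*(\Gamma x)_+,\qquad J(q,p)\coloneqq(-p,q-\Delta q),\qquad\Gamma(q,p)\coloneqq\sqrt a\,p .
\]

\begin{theorem}\label{thm:wave}
If every geodesic meets $\{a>0\}$, then $K(\infty)<\infty$ and $r(t)=\cO(1/t)$. If $\mathcal M=\R^n/\Z^n$ and $a\equiv1$, then $r(t)=\Theta(1/t)$, and $B_c$ is not hypocoercive.
\end{theorem}
\begin{proof}
Under the geodesic condition the linearly damped equation decays exponentially \cite{RT}. So $A\coloneqq J+\Gamma^*\Gamma$ satisfies $\|(\lambda I+A)^{-1}\|\le C$ for $\Re\lambda>0$. Since $\|\cR(\lambda)\|\le1/\nu$, it suffices to consider $\nu\le1$.

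Let $u$ solve \eqref{response}, and let $V$ be the first harmonic of $(\Gamma u)_+$. By \eqref{power}, $\|V\|^2\le2\av\|(\Gamma u)_+\|^2\le P$. The first component of $Z_0=-\nu U_0$ says that the mean velocity is $\nu$ times the mean displacement. Hence $\|\Gamma U_0\|\le C\nu\|U_0\|\le C\sqrt P$. Pointwise on $\mathcal M$ we have
\[
 |\Gamma U|\le2\av|\Gamma u|=4\av\big((\Gamma u)_+\big)-2\Gamma U_0,
\]
and so $\|\Gamma U\|\le C\sqrt P$. As $J$ is closed, \eqref{harmonics} reads $(\lambda I+A)U=F+\Gamma^*(\Gamma U-V)$. Thus $\|U\|\le C\|F\|+C\sqrt{\|F\|\|U\|}$. This proves $K(\infty)<\infty$, and Theorem~\ref{thm:main}(ii) gives $r(t)=\cO(1/t)$.

On the torus we compare with a traveling sawtooth. Let $b_\varepsilon\ge0$ be the $1$-periodic extension of a standard mollifier of width $\varepsilon$. Let $g$ be the periodic function with $g'=b_\varepsilon-1$ and $\max g=0$. Put $q^*\coloneqq g(\xi_1-t)$ and $p^*\coloneqq\partial_tq^*$, where $\xi_1$ is the first coordinate. Then
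\[
 -1\le q^*\le0,\qquad p^*\le1,\qquad\textstyle\int|p^*|\le2,\qquad\partial_t^2q^*=\Delta q^* .
\]
For small $\varepsilon$, the state $x^*\coloneqq(q^*,p^*)$ satisfies $\|x^*(t)\|^2\ge c/\varepsilon$ and $|B_cx^*(0)|\le C\varepsilon^{-3/2}$. For the solution $x=(q,p)$ with $x(0)=x^*(0)$ we compute
\[
 \tfrac12\tfrac d{dt}\|x-x^*\|^2=-\int(p_++q^*)(p-p^*)\le\int\big(-p_+^2+2p_++|p^*|\big)\le3 .
\]
At $t=c/(24\varepsilon)$ this gives $\|x(t)\|\ge\frac12\sqrt{c/\varepsilon}$, and therefore $r(t)\ge c'\varepsilon$ with some $c'>0$. Hence $r(t)=\Theta(1/t)$. Since $r(t)\le\|S(t)\|\,r(0)$ and $r(0)<\infty$, exponential decay is impossible.
\end{proof}

Thus the Gearhart--Pr\"uss theorem fails for unbounded nonlinear operators, even for a Lipschitz perturbation of a skew-adjoint operator. The rate $1/t$ is its optimal replacement.

\section{Equivalence of nonlinear hypocoercivity and hypocontractivity via the Cayley transform}\label{sec:cayley}

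In \cite{AEMN} the two notions of stability are linked by the spectral mapping theorem. Its role is played here by approximate harmonic solutions. They also give a test for nonresonance that does not require solving \eqref{response}.

\subsection{Nonlinear Hautus tests}

\begin{definition}\leavevmode
\begin{enumerate}
\item $B_c$ \emph{passes the Hautus test} at $\omega\ge0$ if there is $\kappa>0$ such that all functions $w(t)=a\cos\omega t+b\sin\omega t$ with $a,b\in\HH$ satisfy
\[
 \sup_{t\in\R}\dist\big((w(t),-\dot w(t)),B_c\big)\ge\kappa\sup_{t\in\R}\|w(t)\| .
\]
\item $B_d$ \emph{passes the Hautus test} at $\vartheta\in[0,\pi]$ if there is $\kappa>0$ such that all sequences $w_k=a\cos k\vartheta+b\sin k\vartheta$ with $a,b\in\HH$ satisfy
\[
 \sup_{k\in\Z}\|w_{k+1}-B_dw_k\|\ge\kappa\sup_{k\in\Z}\|w_k\| .
\]
\end{enumerate}
\end{definition}

For linear operators, these conditions say that $i\omega$ and $e^{i\vartheta}$, respectively, are not approximate eigenvalues.

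\begin{lemma}\label{lem:hautus}
If $B_c$ passes the Hautus test at every $\omega\ge0$, then $B_c$ is nonresonant.
\end{lemma}
\begin{proof}
Otherwise there are $\lambda_n$ with $\|\cR(\lambda_n)\|\to\infty$ and $\Im\lambda_n\to\omega\in\R$. Lemma~\ref{lem:mode} provides $w_n,p_n,W_n$ with $\eta_n\to0$. By \eqref{mode1}, and by \eqref{mode3} with $h=1$, the pairs
\[
 (\av w_n,0)\qquad\text{and}\qquad\big(w_n(\varphi),-\omega w_n'(\varphi)\big)
\]
have distance $o(W_n)$ from $B_c$, uniformly in $\varphi$. The test at frequency $0$ gives $\av w_n=o(W_n)$. Choose $\varphi_n$ with $\|w_n(\varphi_n)\|=W_n$. Then the functions $t\mapsto w_n(\varphi_n+\omega t)-\av w_n$ violate the test at $|\omega|$.
\end{proof}

In the next two lemmas $\tau>0$ is fixed and $B_d=M_\tau(-B_c)$.

\begin{lemma}\label{lem:mapping}
If $B_c$ fails the Hautus test at $\omega$, then $B_d$ fails it at $\vartheta\coloneqq2\arctan(\omega\tau/2)$. Moreover, $\|B_d^k+B_d^{k+1}\|\ge2/(1+\omega\tau/2)$ for all $k\in\N_0$.
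\end{lemma}
\begin{proof}
Given $\varepsilon>0$, there is $w(t)=\Re(e^{i\omega t}X)$ with $W\coloneqq\sup\|w\|>0$ such that all pairs $(w(t),-\dot w(t))$ have distance less than $\varepsilon W$ from $B_c$. After a shift in time, $\|w(0)\|=W$. Put
\[
 w_k\coloneqq\Re\big(e^{ik\vartheta}(1-i\omega\tau/2)X\big),\qquad t_k\coloneqq k\vartheta/\omega,
\]
with $t_k\coloneqq0$ if $\omega=0$. Since $e^{i\vartheta}(1-i\omega\tau/2)=1+i\omega\tau/2$, we have
\[
 w_k=w(t_k)-\tfrac\tau2\dot w(t_k),\qquad w_{k+1}=w(t_k)+\tfrac\tau2\dot w(t_k).
\]
By \eqref{cayley} and nonexpansiveness, $\|w_{k+1}-B_dw_k\|\le(2+\tau)\varepsilon W$. As $w_0+w_1=2w(0)$, we have $\sup_k\|w_k\|\ge W$, so the test fails. Furthermore, for fixed $k$,
\[
 (B_d^k+B_d^{k+1})w_{-k}=2w(0)+\cO(\varepsilon W),\qquad\|w_{-k}\|\le(1+\omega\tau/2)W .
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:middecay}
If $B_c$ is nonresonant, then $\|B_d^n+B_d^{n+1}\|\to0$ as $n\to\infty$.
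\end{lemma}
\begin{proof}
We have $\|y_k\|\le2\|x^0\|/\tau$. Taking first $\Omega$ and then $T$ large in \eqref{L2}, we find numbers $\varepsilon_n\to0$, independent of $x^0$, with
\[
 \frac1n\sum_{k=0}^{n-1}\|v_k\|^2\le\varepsilon_n^2\|x^0\|^2 .
\]
For $n\ge2$ there is therefore an index $j\le n-2$ with $\|v_j\|+\|v_{j+1}\|\le4\varepsilon_n\|x^0\|$. Since $B_d$ is nonexpansive,
\[
 \|x_{n+2}-x_n\|\le\|x_{j+2}-x_j\|=2\|v_{j+1}-v_j\|\le8\varepsilon_n\|x^0\| .
\]
We apply \eqref{static} to the points $(v_n,y_n)$ and $(v_{n+1},y_{n+1})$ with equal weights. By \eqref{midpoint},
\[
 X_0=v_n+\frac{x_{n+2}-x_n}4,\qquad Y_0=\frac{x_n-x_{n+2}}{2\tau},\qquad d=\frac{\|x_n\|^2-\|x_{n+2}\|^2}{4\tau}.
\]
Hence $\|v_n\|^2\le C(\varepsilon_n+\varepsilon_n^2)\|x^0\|^2$, where $C$ depends only on $\tau$ and $K(0)$. The claim follows from $2v_n=(B_d^n+B_d^{n+1})x^0$.
\end{proof}

\subsection{Relation between continuous-time and discrete-time decay}

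\begin{theorem}\label{thm:cayley}
Let $B_c$ be maximal monotone with $0\in B_c0$, let $\tau>0$ be arbitrary, and let $B_d=M_\tau(-B_c)$. The following are equivalent:
\begin{enumerate}
\item $B_c$ is nonresonant.
\item $B_c$ passes the Hautus test at every $\omega\ge0$.
\item System \eqref{cont} is semi-uniformly stable.
\item The midpoints decay uniformly, that is, $\|B_d^k+B_d^{k+1}\|\to0$ as $k\to\infty$.
\end{enumerate}
If $B_c$ is linearly bounded with constant $L$, these are also equivalent to each of the following:
\begin{enumerate}[start=5]
\item $B_c$ is hypocoercive.
\item $B_d$ is hypocontractive.
\end{enumerate}
In that case $\|B_d^k\|\le1/e$ whenever $k\tau\ge e^2C_1(1+\tau L)^4LK(2L)^2$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:middecay}, \ref{lem:mapping}, and~\ref{lem:hautus} give (i)$\Rightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(i). Theorem~\ref{thm:main} gives the equivalence of (i) with (iii) and with (v). Clearly (vi) implies (iv). Finally, (i) implies the last assertion by \eqref{uniform}, and hence (vi).
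\end{proof}

\begin{remark}
Linear boundedness cannot be dropped in (v), by Theorem~\ref{thm:wave}. Nor can it be dropped in (vi). On $\HH=\R$ the operator $B_c=I+\partial|\cdot|$ is hypocoercive, but $B_dx=-x$ for $|x|\le\tau/2$. Thus (iv) is the form in which the connection holds for unbounded operators.
\end{remark}

The obstruction in this remark is the angle $\vartheta=\pi$, which corresponds to infinite frequency. Including it, we obtain the nonlinear form of the statement that a linear contraction is hypocontractive exactly when its spectrum avoids the unit circle.

\begin{theorem}\label{thm:radius}
A nonexpansive map $B_d\colon\HH\to\HH$ with $B_d0=0$ is hypocontractive if and only if it passes the Hautus test at every $\vartheta\in[0,\pi]$.
\end{theorem}
\begin{proof}
If $\|B_d^n\|\le\frac12$, then every bounded sequence satisfies
\[
 \|w_{k+n}\|\le\tfrac12\|w_k\|+n\sup_j\|w_{j+1}-B_dw_j\| .
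\]
So the test holds with $\kappa=1/(2n)$.

Conversely, write $B_d=M_2(-B_c)$. By Lemma~\ref{lem:mapping}, $B_c$ passes the Hautus test at every frequency. By Theorem~\ref{thm:cayley}, $\|v_k\|/\|x^0\|\to0$ uniformly in $x^0\ne0$. The test at $\pi$, applied to $w_j=(-1)^jx_k$, gives
\[
 \kappa\|x_k\|\le\max\big\{\|x_k+x_{k+1}\|,\ \|x_k-B_d(-x_k)\|\big\}\le4\|v_k\|+2\|v_{k+1}\| .
\]
Here we used $\|x_{k+2}-B_d(-x_k)\|\le2\|v_k\|$ and $x_{k+2}-x_k=2(v_{k+1}-v_k)$. Thus $\|B_d^k\|\to0$, and submultiplicativity gives geometric decay.
\end{proof}

\begin{remark}
The test at $\vartheta=0$ is the error bound $\|x-B_dx\|\ge\kappa\|x\|$. Error bounds of this type govern linear convergence for \emph{averaged} maps, see \cite{BNP,LTT}. Theorem~\ref{thm:radius} identifies what must be added for general nonexpansive maps with a unique fixed point.
\end{remark}

\section{Hypocoercivity index and hypocontractivity index of odd operators}\label{sec:index}

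In this section $B_c\colon\HH\to\HH$ is monotone, Lipschitz with constant $L>0$, and \emph{odd}, that is, $B_c(-x)=-B_cx$. Again $B_d=M_\tau(-B_c)$ with arbitrary $\tau>0$. No differentiability is assumed, so the Taylor expansions of \cite{AAC,AEMN} are not available. Instead we use that $B_c$ is nearly linear wherever the dissipation $D$ is small.

We call $(X,Y)\in\HH\times\HH$ a \emph{$d$-average} if
\[
 X=\int x\,d\mu,\qquad Y=\int B_cx\,d\mu,\qquad\int D(x)\,d|\mu|\le d
\]
for some boundedly supported signed measure $\mu$ on $\HH$ of total variation at most $\frac12$.

\begin{lemma}\label{lem:linear}
Every $d$-average $(X,Y)$ satisfies, for all $h\in\HH$,
\[
 |\ip XY|\le\tfrac12d,\qquad\|B_cX-Y\|^2\le6Ld,\qquad D(X+h)\le6d+4L\|h\|^2 .
\]
\end{lemma}
\begin{proof}
Monotonicity at $a$ and $\pm x$ gives $|\ip x{B_ca}+\ip{B_cx}a|\le D(x)+D(a)$. Integrating in $x$, we get
\[
 |\ip X{B_ca}+\ip Ya|\le d+\tfrac12D(a)\qquad\text{for all }a\in\HH .
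\]
A further integration in $a$ gives the first claim. The two inequalities together show that $\ip{a-X}{B_ca-Y}\ge\frac12D(a)-\frac32d$. For $a=X+h$ this yields
\[
 0\le D(X+h)\le3d+2L\|h\|^2+2\ip h{B_cX-Y}.
\]
The choice $h=(Y-B_cX)/(2L)$ proves the second claim. The third then follows from $2\|h\|\sqrt{6Ld}\le2L\|h\|^2+3d$.
\end{proof}

For $n\in\N_0$ we use the following bases of the real polynomials of degree at most $n+1$ and at most $n$, respectively:
\[
 q_k\coloneqq(1-\tfrac\tau2z)^k(1+\tfrac\tau2z)^{n+1-k}\quad(0\le k\le n+1),\qquad
 p_k\coloneqq(1-\tfrac\tau2z)^k(1+\tfrac\tau2z)^{n-k}\quad(0\le k\le n).
\]
They are related in the same way as the iterates of the midpoint rule:
\begin{equation}\label{poly}
 p_k=\tfrac12(q_k+q_{k+1}),\qquad zp_k=\tfrac1\tau(q_k-q_{k+1}).
\end{equation}

\begin{lemma}\label{lem:indexupper}
If \eqref{kalman} holds for $m$, then $\|B_d^{m+1}\|<1$, and $\|S(t)\|\le1-ct^{2m+1}$ for some $c>0$ and all small $t>0$.
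\end{lemma}
\begin{proof}
Suppose that $(a_j,a_{j+1})$ is a $d$-average for each $0\le j\le m$. Lemma~\ref{lem:linear} and induction give $\|B_c^ja_0-a_j\|\le C\sqrt d$ for $j\le m+1$, and then $D(B_c^ja_0)\le Cd$ for $j\le m$. By \eqref{kalman}, $\|a_0\|^2\le Cd$. Consequently
\begin{equation}\label{chain}
 \|a_j\|^2\le Cd\qquad\text{for }0\le j\le m+1,
\end{equation}
where $C$ depends only on $m$, $L$, and $\kappa$.

In discrete time take $n=m$, and let $E$ be the linear map with $Eq_k=x_k$ for $0\le k\le m+1$. By \eqref{poly}, $Ep_k=v_k$ and $E(zp_k)=B_cv_k$. Put $a_j\coloneqq\varepsilon Ez^j$ and expand $z^j$, $j\le m$, in the basis $(p_k)$. For a small $\varepsilon>0$ depending only on $m$ and $\tau$, the pairs $(a_j,a_{j+1})$ are then $d$-averages with
\[
 d=\sum_{k=0}^mD(v_k)=\frac{\|x_0\|^2-\|x_{m+1}\|^2}{2\tau}.
\]
Since $x_0=Eq_0$ is a fixed linear combination of the $a_j$, \eqref{chain} gives $\|x_0\|^2\le C'd$. Hence $\|B_d^{m+1}\|<1$.

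In continuous time fix $0\le\phi\in C_c^\infty(0,1)$ with integral $1$, and fix $\varepsilon>0$ with $\varepsilon|\phi^{(j)}|\le\frac12$ for $j\le m$. For $0<t\le1$ put
\[
 a_j\coloneqq\varepsilon t^{m-j-1}\int_0^t\phi^{(j)}(s/t)\,x(s)\,ds .
\]
Integration by parts shows that replacing $x(s)$ by $B_cx(s)=-\dot x(s)$ turns $a_j$ into $a_{j+1}$. So for $j\le m$ the pairs $(a_j,a_{j+1})$ are $d$-averages with
\[
 d=\frac1{2t}\int_0^tD(x(s))\,ds=\frac{\|x^0\|^2-\|x(t)\|^2}{4t}.
\]
As $\|a_0\|\ge\varepsilon t^m(1-Lt)\|x^0\|$, the claim follows from \eqref{chain}.
\end{proof}

\begin{lemma}\label{lem:indexlower}
Let $m=0$, or let $m\ge1$ and suppose that \eqref{kalman} with $m-1$ in place of $m$ fails for every $\kappa>0$. Then $\|B_d^m\|=1$ and
\begin{equation}\label{short}
 1-\|S(t)\|^2\le\frac{8(Lt)^{2m+1}}{(2m+1)(m!)^2}\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}
\begin{proof}
For $m=0$ this follows from $D(x)\le L\|x\|^2$. Let $m\ge1$. There are $x\ne0$ for which $d\coloneqq\sum_{j<m}D(B_c^jx)$ is an arbitrarily small multiple of $\|x\|^2$. Let $E$ be the linear map with $Ez^j=\varepsilon B_c^jx$ for $j\le m$. If $p$ has degree less than $m$ and the moduli of its coefficients add up to at most $1/(2\varepsilon)$, then $(Ep,E(zp))$ is a $d$-average.

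In discrete time take $n=m-1$, and fix $\varepsilon>0$ so small that this applies to all $p_k$. By \eqref{poly}, \eqref{cayley}, and Lemma~\ref{lem:linear}, the vectors $w_k\coloneqq Eq_k$ satisfy
\[
 \|B_dw_k-w_{k+1}\|\le\tau\sqrt{6Ld},\qquad\big|\|w_k\|^2-\|w_{k+1}\|^2\big|\le\tau d\qquad(0\le k<m).
\]
Since $x$ is a fixed linear combination of the $w_k$, we have $\max_k\|w_k\|\ge c\|x\|$ with $c>0$ independent of $x$. As $d/\|x\|^2\to0$, it follows that $\|B_d^mw_0\|/\|w_0\|\to1$.

In continuous time fix $t$ and take $\varepsilon=\frac12e^{-t}$. For $0\le s\le t$ let $\pi_s(z)\coloneqq\sum_{j<m}(-sz)^j/j!$ and $X(s)\coloneqq E\pi_s$. From $\partial_s\pi_s+z\pi_s=(-s)^{m-1}z^m/(m-1)!$ and Lemma~\ref{lem:linear} we obtain
\[
 \|\dot X+B_cX\|\le\sqrt{6Ld}+\frac{L^ms^{m-1}}{(m-1)!}\|\varepsilon x\| .
\]
By monotonicity, $h(s)\coloneqq S(s)(\varepsilon x)-X(s)$ thus satisfies $\|h(s)\|\le s\sqrt{6Ld}+(Ls)^m\|\varepsilon x\|/m!$. The last estimate of Lemma~\ref{lem:linear} gives
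\[
 \|\varepsilon x\|^2-\|S(t)(\varepsilon x)\|^2=2\int_0^tD(X+h)\,ds\le12td+8L\int_0^t\|h\|^2ds .
\]
Dividing by $\|\varepsilon x\|^2$ and letting $d/\|x\|^2\to0$ proves \eqref{short}.
\end{proof}

These two lemmas extend the index theorem of \cite{AEMN}. In particular, the short-time exponent is an odd integer even for nonsmooth operators.

\begin{theorem}\label{thm:index}
An odd, monotone, Lipschitz operator $B_c$ is hypocoercive if and only if its index $m_{HC}$ exists. In this case $M_\tau(-B_c)$ has hypocontractivity index $m_{dHC}=m_{HC}$ for every $\tau>0$, and
\[
 1-\|S(t)\|=\Theta\big(t^{2m_{HC}+1}\big)\qquad\text{as }t\to0+ .
\]
\end{theorem}
\begin{proof}
If $m_{HC}$ exists, apply Lemmas~\ref{lem:indexupper} and~\ref{lem:indexlower} with $m=m_{HC}$. If it does not exist, then \eqref{short} holds for all $m$. Letting $m\to\infty$ gives $\|S(t)\|=1$ for all $t$.
\end{proof}

\begin{example}
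Oddness cannot be omitted. On $\R^2$ let $B_c(q,p)\coloneqq(-p,\,q+p_+)$, which is monotone, Lipschitz, and positively homogeneous. In the half-plane $p\le0$ the flow is a rotation with unit speed, so $\|S(t)\|=1$ for all $t\le\pi$. Every nonzero trajectory enters $\{p>0\}$ before time $2\pi$. By homogeneity and compactness $\|S(2\pi)\|<1$, so $B_c$ is hypocoercive.

By \eqref{midpoint}, a step of the midpoint rule preserves the norm exactly when its midpoint lies in $\{p\le0\}$. Consecutive midpoints in this half-plane differ by a rotation through $\vartheta=2\arctan(\tau/2)<\pi$. Hence $m_{dHC}=\lfloor\pi/\vartheta\rfloor+1$, which depends on the step size.
\end{example}

\section*{Conclusion}
A complex resolvent has been defined for arbitrary maximal monotone operators. Its behavior near the imaginary axis characterizes semi-uniform stability, both for the flow and for the midpoints of the implicit midpoint rule. The resulting decay rates for the flow are optimal within this class and differ from the linear ones. For linearly bounded operators, hypocoercivity and hypocontractivity are equivalent for all step sizes, and for odd Lipschitz operators the indices agree as well.

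Two questions are not addressed here. Only the exponent of the nonlinear short-time decay is determined, not its leading constant. Moreover, systems that degenerate at small amplitude, such as $\dot x=-x^3$, are resonant in the sense of Definition~\ref{def:res}. Their decay would have to be described by resolvent bounds that depend on the amplitude.

\end{document}
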